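\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{{\bf E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\finis}{\hfill$\Box$\par\medskip}
\title{A Short Proof of Vieille's Theorem\\ with One Stationary Player}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\head{Abstract:}
We give a short and elementary proof of Vieille's theorem that two-player
absorbing positive recursive stochastic games with finitely many states and
moves have $\ep$-equilibria for all $\ep>0$. The proof shows in addition that
the player with the positive payoffs can use a stationary strategy. This
strategy comes from a fixed point at which all his nearly optimal moves have
equal weight. Unless a martingale test fails, his opponent uses only exact best
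replies, and she times them by means of a single number, a debt.

\head{Key words:} Stochastic Games, Recursive Games, Martingales

\section{Introduction}

In a two-player stochastic game the players repeatedly choose moves,
simultaneously and with knowledge of the past. The state and the moves
determine the current payoffs and the distribution of the next state. A pair of
strategies is an {\em $\ep$-equilibrium} if neither player can raise his or her
long-run average payoff by more than $\ep$ by deviating alone. The game is
{\em recursive} if all payoffs outside the absorbing states are zero. It is
{\em positive} if Player Two's absorbing payoffs are positive, and
{\em absorbing} if he can also force absorption.

Stochastic games go back to Shapley (1953). Mertens and Neyman (1981) settled
the undiscounted zero-sum case, and Vrieze and Thuijsman (1989) the
non-zero-sum case with one non-absorbing state. Vieille (2000a) reduced the
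general finite two-player problem to absorbing positive recursive games. Solan
(2000) treated those with two non-absorbing states, and Vieille (2000b, 2000c)
proved that all of them have $\ep$-equilibria. Simon (2011) gave a second proof
of this last theorem, and we know of no other. The theorem is an ingredient of
later work such as Flesch and Solan (2022). With more than two players the
general existence problem is open; see Neyman (2026).

Both earlier proofs take a sequence of absorbing pairs of stationary
strategies, whose limit may be stuck in sets of non-absorbing states. The work
lies in rebuilding the exits from these sets with the right incentives. An exit
may need a rare move of either player or of both, and many time scales are
involved. Vieille handles this with semi-algebraic sets and the graph formulas
of Freidlin and Wentzell (1984). Simon uses a state specific discount factor
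and perturbation estimates for taboo probabilities. Two observations let us
dispense with all of these tools.

The first concerns the fixed point. We give equal weight to all moves that cost
Player Two at most a fixed $\delta>0$, and exponentially small weight to the
others. In the limit each of his moves either keeps a positive probability or
costs at least $\delta$. As a result, exits that need rare moves of both
players never have to be considered.

The second is that Player Two can simply keep the fully mixed stationary
strategy given by the fixed point. Player One may then use her best replies to
it in any history dependent way, and her incentives need no further attention.
She has two ways to move the play toward absorption. She can {\em push}, using
best replies that on average do not lower Player Two's payoff. Or she can
{\em wait} until he makes a costly move, which does lower it. She balances the
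two by recording a debt, which a push cancels and which grows when she does not
push. When the debt reaches the cost of his cheapest way out, she waits.

Several ingredients are borrowed. Letting Player One reply optimally while
Player Two's moves are weighted by their costs is the idea of Vieille (2000b).
It is related to the proper equilibria of Myerson (1978), which Flesch,
Thuijsman and Vrieze (1996) adapted to recursive games with one non-absorbing
state. Exponential weights are those of McKelvey and Palfrey (1995). The debt
is a gradual form of what Simon (2011) calls polarization, a lottery between a
high and a low payoff for Player Two; his Section 7 also carries out such a
lottery by timing. Promised payoffs as a state variable are familiar from
Abreu, Pearce and Stacchetti (1990). Our test of Player Two, and the bound on
its variance by the number of states, are adapted from Simon's Lemma 4.1 and
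Proposition 4.2. We use none of the results of these papers. We quote only
Kakutani's theorem and textbook facts on martingales and finite Markov chains.

\head{Organization}

Section 2 gives the model and a lemma on punishment. Section 3 constructs the
fixed points. Section 4 studies waiting and pushing. Section 5 defines the
strategy of Player One, and Section 6 proves the theorem. Section 7 extends the
conclusion to long finite games.

\section{Preliminaries}

\subsection{The Model}

The finite set of states $\cS$ is the disjoint union of the absorbing states
$\cA$ and the non-absorbing states $\cN\neq\emptyset$. At $s\in\cN$ the players
have finite sets of moves $A^s_1$ and $A^s_2$, and $m:=\max_s|A^s_2|$. The
moves $a,b$ lead from $s$ to $t$ with probability $p(t|s;a,b)$. Stage payoffs
are zero on $\cN$, and are $r^1(s)$ and $r^2(s)$ at $s\in\cA$. After scaling,
$|r^1|\le 1/2$ and $0\le r^2\le 1$. (Strict positivity is not needed.)

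A strategy assigns a mixed move to every finite history of states and moves. A
stationary strategy $x$ uses a mixed move $x^s$ that depends only on the
current state $s$. We use the absorbing property only in the following weak
form.

\head{(A)} Against every stationary strategy of Player One, and from every
state, Player Two can reach $\cA$ with positive probability.
\medskip

Let $s_0,s_1,\dots$ be the successive states. The long-run average payoff of a
play is the absorbing payoff if $\cA$ is reached, and zero otherwise. Its
expectations under strategies $\sigma,\tau$, starting at $s$, are
$V^1_s(\sigma,\tau)$ and $V^2_s(\sigma,\tau)$. The pair is an $\ep$-equilibrium
if for all $s,\sigma',\tau'$
\[
V^1_s(\sigma',\tau)\le V^1_s(\sigma,\tau)+\ep,\qquad
V^2_s(\sigma,\tau')\le V^2_s(\sigma,\tau)+\ep .
\]

For $f:\cS\to{\bf R}$ put $Pf(s,a,b):=\sum_t p(t|s;a,b)f(t)$, extended
bilinearly to mixed moves. We write $Pf(s,x,y)$ for $Pf(s,x^s,y^s)$, and
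$\alpha^+$ for $\max(\alpha,0)$.

By the maximum principle, a function with $f(s)\le Pf(s,x,y)$ throughout a
recurrent class of the Markov chain defined by $(x,y)$ is constant on that
class. We also use Kolmogorov's inequality (Williams 1991, Section 14.6): a
martingale that starts at zero and has increments $g_j$ ever exceeds $\ep$ with
probability at most $\ep^{-2}\,\E\sum_j g_j^2$.

\subsection{Absorption and Punishment}

\head{Lemma 2.1:} Let Player Two use a stationary strategy that gives positive
probability to every move. Then the expected time to absorption is bounded,
uniformly over the strategies of Player One.

\head{Proof:} Put $S_0:=\cA$. Obtain $S_{j+1}$ from $S_j$ by adding every
$s\in\cN$ such that for each $a$ there is a $b$ with $p(S_j|s;a,b)>0$. If
$S_{j+1}=S_j\neq\cS$, then at every state outside $S_j$ Player One has a move
that surely avoids $S_j$, contrary to (A). Hence $S_{|\cN|}=\cS$. Whatever she
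does, the play passes from $S_{j+1}$ to $S_j$ with probability bounded away
from zero. So the same holds for absorption within any $|\cN|$ consecutive
stages. \finis

\head{Lemma 2.2:} For every $\ep>0$ there is an $\eta>0$ with the following
property. Let $\ell:\cS\to[0,1]$ agree with $r^2$ on $\cA$, and suppose that
some stationary $x$ satisfies $P\ell(s,x,b)\le\ell(s)+\eta$ for all $s\in\cN$
and all $b$. Then there is a stationary $x_*$ with
$V^2_s(x_*,\tau)\le\ell(s)+\ep$ for all $s$ and $\tau$.

\head{Proof:} Otherwise take counterexamples $(\ell_j,x_j)$ for $\eta=1/j$,
converging along a subsequence to $(\ell_*,x_*)$. Under $x_*$ and any $\tau$
the process $\ell_*(s_i)$ is a non-negative supermartingale, equal to $r^2$
after absorption. Hence $V^2_s(x_*,\tau)\le\ell_*(s)\le\ell_j(s)+\ep$ for all
$s$ and $\tau$ once $j$ is large, a contradiction. \finis

From now on fix $0<\ep<1$, the corresponding $\eta$, and a $\delta>0$ with
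\[
m\delta\le\eta\qquad\mbox{and}\qquad 8m|\cN|\,\delta\le\ep^3 .
\]

\section{The Fixed Points}

\head{Lemma 3.1:} For every integer $n\ge1$ there are stationary strategies
$x_n,y_n$ and functions $f_n:\cS\to[-1/2,1/2]$ and $v_n:\cS\to[0,1]$, agreeing
on $\cA$ with $r^1$ and $r^2$ respectively, such that for all $s\in\cN$
\begin{align}
f_n(s)&=Pf_n(s,x_n,y_n)=\max_a Pf_n(s,a,y_n),\label{one}\\
v_n(s)&=Pv_n(s,x_n,y_n),\label{two}\\
y^s_n(b)&\ \mbox{ is proportional to }\
\exp\big(-n\,(k_n(s,b)-\delta)^+\big),\label{three}
\end{align}
where $k_n(s,b):=v_n(s)-Pv_n(s,x_n,b)$.

\head{Proof:} The quadruples $(x,y,f,v)$ with the stated ranges and values on
$\cA$ form a compact convex set. Assign to $(x,y,f,v)$ all the
$(x',y',f',v')$ in this set such that, at each $s\in\cN$,
\begin{itemize}
\item $x'$ uses only moves that maximize $Pf(s,\cdot,y)$,
\item $y'$ is given by formula (\ref{three}), computed from $x$ and $v$,
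\item $f'(s)=Pf(s,x,y)$ and $v'(s)=Pv(s,x,y)$.
\end{itemize}
This correspondence has a closed graph and non-empty convex values. By
Kakutani's theorem it has a fixed point. \finis

Pass to a subsequence along which $x_n\to x$, $y_n\to y$, $v_n\to v$, and the
supports of the $x^s_n$ do not depend on $n$. Call the moves in these supports
{\em best} moves. They attain the maximum in (\ref{one}) for every $n$, and $x$
uses only best moves. By (\ref{two}) we have $v(s)=Pv(s,x,y)$. The {\em cost}
of a move $b\in A^s_2$ is
\[
k(s,b):=v(s)-Pv(s,x,b)=\lim_n k_n(s,b).
\]
Call $b$ {\em regular} if $y^s(b)>0$, and {\em rare} if $y^s(b)=0$. Note that
every $y_n$ gives positive probability to all moves, including the rare ones.

\head{Lemma 3.2:} (a) Regular moves have cost in $[-m\delta,\delta]$, and rare
moves have cost at least $\delta$.

\noindent (b) If $b\in A^s_2$ and $b'\in A^t_2$ are rare and $k(s,b)>k(t,b')$,
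then $y^s_n(b)/y^t_n(b')\to0$.

\head{Proof:} By (\ref{two}) some move at $s$ has $k_n(s,b)\le0$, and so has
weight one in (\ref{three}). The sum of the weights is therefore between $1$
and $m$, which gives
\[
\frac1m\,e^{-n(k_n(s,b)-\delta)^+}\le y^s_n(b)\le e^{-n(k_n(s,b)-\delta)^+}.
\]
Thus $y^s(b)\ge1/m$ if $k(s,b)<\delta$, and $y^s(b)=0$ if $k(s,b)>\delta$. Under
$y^s$ the cost has mean zero and is at most $\delta$. A move of negative cost
has probability at least $1/m$, so its cost is at least $-m\delta$. This proves
(a), and (b) follows from the displayed bounds. \finis

\section{Two Ways toward Absorption}

\subsection{Waiting}

A {\em trap} is a recurrent class $D\subseteq\cN$ of the Markov chain defined
by $(x,y)$. On a trap $v$ has a constant value $v_D$. Against $x$ the regular
moves keep the play in $D$. By Lemma 2.1, applied to $(x,y_n)$, there is
therefore a rare move at some state of $D$. Let $c_D\ge\delta$ be the least
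cost of a rare move at a state of $D$.

Start at $s\in D$, let the players use $(x,y_n)$, and let $T$ be the first
stage at which a rare move is made. By Lemma 2.1, $T$ has finite expectation.
Let $q^s_n$ be the distribution of $s_{T+1}$. Passing to a further subsequence,
we assume that $q^s_n\to q^s$ for all states $s$ in traps.

\head{Lemma 4.1:} If $s$ is in the trap $D$, then $\sum_t q^s(t)v(t)=v_D-c_D$.

\head{Proof:} For $t\in D$ let $\mu_n(t)$ be the expected number of stages
$i\le T$ with $s_i=t$. The first rare move is the move $b$ at $t$ with
probability $\mu_n(t)y^t_n(b)$. For $t,t'\in D$ we have
\[
\mu_n(t')\ge\mu_n(t)\sum_{b\ {\rm regular}}y^t_n(b)\,p(t'|t;x,b),
\]
and the sum tends to $p(t'|t;x,y)$. Since $D$ is irreducible, there is a $K$
with $\mu_n(t)\le K\mu_n(t')$ for all $t,t'\in D$ and all large $n$.

Let $b'$ at $t'\in D$ be a rare move of cost $c_D$, and let $b$ at $t\in D$ be
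a rare move of greater cost. As $\mu_n(t')y^{t'}_n(b')\le1$, Lemma 3.2(b) gives
\[
\mu_n(t)\,y^t_n(b)\le K\,y^t_n(b)/y^{t'}_n(b')\to0 .
\]
So the cost of the first rare move is $c_D$ with probability tending to one.
Finally, $\E\,v(s_{T+1})$ is $v_D$ minus the expected cost of that move. \finis

\subsection{Pushing}

\head{Lemma 4.2:} There is a stationary strategy $z$, using only best moves,
such that $(z,y)$ reaches $\cA$ almost surely from every state and
\[
d(s):=Pv(s,z,y)-v(s)\ge0\qquad\mbox{for all }s\in\cN .
\]

\head{Proof:} Call a best move $a$ at $s$ {\em good} if $Pv(s,a,y)\ge v(s)$.
Good moves exist because $Pv(s,x,y)=v(s)$. Let $z^s$ be the average of $x^s$
and the uniform distribution on the good moves. Then $d\ge0$.

Suppose that $(z,y)$ has a recurrent class $C\subseteq\cN$. Since $d\ge0$, the
function $v$ has a constant value $v_C$ on $C$. Start in $C$ and let the
players use $(x_n,y_n)$. Let $T$ be the first stage at which Player One makes a
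move outside the support of $z$ or Player Two makes a rare move. Through stage
$T$ the state is in $C$, so $T$ is almost surely finite by Lemma 2.1. By
(\ref{two}) and optional stopping,
\[
\E\,v_n(s_{T+1})=v_n(s_0)\to v_C .
\]
Now condition on $T$, on $s_T=s$, and on which of the following occurs at stage
$T$.
\begin{itemize}
\item Player One makes a given move $a$ outside the support of $z^s$. Then
Player Two's move has distribution $y^s_n$. The conditional expectation of
$v_n(s_{T+1})$ tends to $Pv(s,a,y)$. This is less than $v_C$, because $a$ is
best but not good.
\item Player One's move is in the support of $z^s$, and Player Two makes a
given rare move $b$. Then her move has the distribution $x^s_n$ conditioned on
that support, which tends to $x^s$. The conditional expectation tends to
$v_C-k(s,b)\le v_C-\delta$.
\end{itemize}
These conditional expectations do not depend on the value of $T$, and there are
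finitely many of them. Hence $\limsup_n\E\,v_n(s_{T+1})<v_C$, a contradiction.
\finis

\section{The Debt}

\subsection{The Strategy of Player One}

We first fix the punishment. Put $\ell:=v_D-c_D$ on each trap $D$, and
$\ell:=v$ elsewhere. Then $0\le\ell\le v$, since $v_D-c_D$ is one of the
numbers $Pv(s,x,b)$. Moreover
\begin{equation}\label{floor}
P\ell(s,x,b)\le\ell(s)+m\delta\qquad\mbox{for all }s\in\cN\mbox{ and all }b.
\end{equation}
Outside the traps this follows from $\ell\le v$ and Lemma 3.2(a). In a trap
$D$, a regular move keeps the play in $D$, and a rare move has
$P\ell(s,x,b)\le Pv(s,x,b)\le v_D-c_D$. So Lemma 2.2 provides a stationary
$x_*$ that holds Player Two to $\ell+\ep$.

Choose $0<\gamma\le\delta$ so that distinct values of $v$ differ by at least
$2\gamma$. Define the {\em cap} $c(s)$ to be $c_D$ if $s$ is in a trap $D$, and
$\gamma$ at all other states. Thus $c\ge\gamma$ everywhere.

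Player One keeps a {\em debt} $\beta$ and a {\em score} $G$. Both are zero at
the start, and both are frozen after absorption. At the state $s$ we call
\[
u:=v(s)-\beta
\]
her {\em promise} to Player Two. Her strategy $\sigma$ is as follows.

\head{Waiting stages.} If $s$ is in a trap and $\beta=c(s)$, she plays $x^s$.
The debt is reset to zero if Player Two's move is rare, and otherwise is
unchanged. The score is unchanged.

\head{Active stages.} In all other cases with $s\in\cN$ she computes
\[
\theta:=\min\Big\{\delta,\ \frac{c(s)-\beta}{c(s)+d(s)}\Big\},\qquad
\beta':=\frac{\beta+\theta d(s)}{1-\theta}.
\]
With probability $\theta$ she {\em pushes}: she plays $z^s$ and resets the debt
to zero. Otherwise she plays $x^s$ and the debt becomes $\beta'$. Her overall
mixed move is $\bar x:=\theta z^s+(1-\theta)x^s$. On seeing Player Two's move
$b$ she adds to the score
\[
g:=Pv(s,\bar x,b)-Pv(s,\bar x,y).
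\]

\head{The alarm.} If at an active stage $b$ is rare or the new score exceeds
$\ep$, she raises the {\em alarm} and plays $x_*$ from the next stage on.
\medskip

The strategy $\sigma$ does not depend on $n$. The lotteries that decide whether
she pushes are private, and Player Two need not learn their outcomes. As usual,
$\sigma$ is equivalent to the strategy that gives the conditional distribution
of her move after each history of states and moves. Below, ``the past''
includes the outcomes of her earlier lotteries.

\head{Lemma 5.1:} At the start of every stage up to and including that of the
alarm, $0\le\beta\le c(s)$ and $u\ge\ell(s)-\delta$. Given the past and Player
Two's present move, the expectation of the next promise is $u+g$ at an active
stage, and at most $u$ at a waiting stage.

\head{Proof:} The choice of $\theta$ gives $0\le\beta'\le c(s)$, with
$\beta'=c(s)$ if $\theta<\delta$. If the debt is not reset and there is no
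alarm, then either the play stays in the same trap, or $s$ is in no trap and
$\beta'\le\gamma$. So the debt never exceeds the cap, and $u\ge\ell(s)-\delta$
follows.

At an active stage $Pv(s,\bar x,y)=v(s)+\theta d(s)$. The expectation of the
next promise is therefore
\[
Pv(s,\bar x,b)-(1-\theta)\beta'=Pv(s,\bar x,b)-\theta d(s)-\beta=u+g .
\]
At a waiting stage in $D$ a regular move leaves the promise unchanged. A rare
move gives it the expectation $v_D-k(s,b)\le v_D-c_D=u$. \finis

\subsection{The Limit Process}

To describe the play of $\sigma$ against $y_n$ for large $n$, we define a Markov
chain on the pairs $(s,\beta)$ that starts at $(s_0,0)$. We call it the
{\em limit process}, and its steps {\em rounds}. From an active pair it moves as
above, with $b$ drawn from $y^s$. The score is recorded, but there is no alarm.
From a waiting pair $(s,c(s))$ it jumps in one round to $(t,0)$, with $t$ drawn
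from $q^s$.

In an active round $g$ has conditional mean zero. Hence in the limit process the
score is a martingale. By Lemmas 5.1 and 4.1 the promise is a bounded
martingale.

\head{Lemma 5.2:} The limit process is absorbed almost surely, and Player Two's
expected absorbing payoff is at least $v(s_0)$.

\head{Proof:} As long as there is neither a push nor a wait, the state follows
the chain $(x,y)$, and so enters $\cA$ or a trap. Consider an active round in a
trap. Either a push has probability $\delta$, or $\theta<\delta$, and then the
absence of a push brings the debt to the cap and the next round is a wait. So
from any pair the process almost surely is absorbed or has its debt reset to
zero.

A pair $(s,0)$ with $s\in\cN$ is active and has $\theta>0$, and a push keeps the
debt at zero. By Lemma 4.2, from each of these finitely many pairs a run of
pushes leads to absorption with positive probability. Hence absorption is
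almost sure. At absorption $r^2=u+\beta\ge u$, and $u$ has expectation $v(s_0)$.
\finis

\head{Lemma 5.3:} In the limit process the score ever exceeds $\ep$ with
probability at most $\ep$.

\head{Proof:} Consider an active round at $s$. Let $s'$ and $u'$ be the next
state and the next promise, and let $\E'$ be the expectation given the past. As
$b$ is regular, Lemma 3.2(a) gives
\[
|g|=\big|-(1-\theta)k(s,b)+\theta\big(Pv(s,z,b)-Pv(s,z,y)\big)\big|
\le m\delta+\delta\le2m\delta .
\]
Also $\E'g=0$, and $g\le Pv(s,\bar x,b)-v(s)$ because $d(s)\ge0$. With Jensen's
inequality we get
\[
\E'g^2\le2m\delta\,\E'|g|=4m\delta\,\E'g^+\le4m\delta\,\E'(v(s')-v(s))^+ .
\]
If $v(s')>v(s)$, then either there was a push or $s$ is in no trap. In both
cases the new debt is at most $\gamma\le(v(s')-v(s))/2$. Therefore
\begin{equation}\label{var}
\E'g^2\le8m\delta\,\E'(u'-v(s))^+ .
\end{equation}

Fix $s\in\cN$, and let $s_j$ and $u_j$ be the state and the promise in round
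$j$. The process $M_j:=(u_j-v(s))^+$ is a submartingale with values in $[0,1]$,
and $M_j=0$ whenever $s_j=s$. Hence
\[
\sum_j\E\big[1_{\{s_j=s\}}M_{j+1}\big]
=\sum_j\E\big[1_{\{s_j=s\}}(M_{j+1}-M_j)\big]
\le\sum_j\E[M_{j+1}-M_j]\le1 .
\]
Summing (\ref{var}) over all active rounds, state by state, gives
$\E\sum_jg_j^2\le8m|\cN|\delta\le\ep^3$. Now apply Kolmogorov's inequality.
\finis

\section{Main Theorem}

\head{Theorem 1:} Every two-player absorbing positive recursive stochastic game
with finitely many states and moves has an $\ep$-equilibrium for every $\ep>0$.
Player Two's strategy can be chosen to be stationary.

\head{Proof:} We show that $(\sigma,y_n)$ is a $5\ep$-equilibrium for all large
$n$ in our subsequence. As there are finitely many states, it suffices to
consider one initial state $s_0$.

\head{Step 1; the play under $(\sigma,y_n)$.}
Divide the play into rounds. A round is either one active stage, or a run of
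waiting stages that ends with the first rare move. The {\em record} of an active
round lists whether Player One pushed, the move of Player Two, and the next
state. The record of a waiting round is the state that follows it. The records
determine the debt and the score.

Let $W$ be the countable set of finite sequences of records that have positive
probability in the limit process, end at the first absorption, and keep the
score at most $\ep$. By Lemmas 5.2 and 5.3, in the limit process $W$ has
probability at least $1-\ep$, and it contributes at least $v(s_0)-\ep$ to Player
Two's expected payoff.

No alarm occurs along a sequence in $W$. Its probability under $(\sigma,y_n)$ is
obtained from its probability in the limit process by replacing finitely many
factors $y^s(b)$ and $q^s(t)$ with $y^s_n(b)$ and $q^s_n(t)$. These factors
converge. By Fatou's lemma and $r^2\ge0$, for large $n$ the alarm has
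probability at most $2\ep$, and
\begin{equation}\label{path}
V^2_{s_0}(\sigma,y_n)\ge v(s_0)-2\ep .
\end{equation}

\head{Step 2; deviations of Player One.}
Against $y_n$ every strategy leads to absorption, by Lemma 2.1. By (\ref{one})
the process $f_n(s_i)$ is a supermartingale, and it is a martingale if she uses
only best moves. So no strategy gives her more than $f_n(s_0)$, and every
strategy that uses only best moves gives her exactly $f_n(s_0)$. One such
strategy follows $\sigma$ until the alarm and $x_n$ afterwards. The alarm has
probability at most $2\ep$, and her payoffs lie in an interval of length one.
Hence $V^1_{s_0}(\sigma,y_n)\ge f_n(s_0)-2\ep$.

\head{Step 3; deviations of Player Two.}
Let him use any strategy $\tau$. Let $T\le\infty$ be the stage of the alarm, and
let $u_i$ and $G_i$ be the promise and the score at the start of stage $i$.
Whether $T=i$ is determined by the past and by his move $b_i$ at stage $i$.
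Conditioning on these, Lemma 5.1 shows that $u_{i\wedge T}-G_{i\wedge T}$ is a
supermartingale, where $i\wedge T:=\min(i,T)$. Since $G_{i\wedge T}\le\ep$,
\[
\E\,u_{i\wedge T}\le v(s_0)+\ep\qquad\mbox{for all }i .
\]

Suppose that $T=j$. Given the past and $b_j$, the punishment $x_*$ holds his
expected final payoff to at most
\[
P\ell(s_j,\bar x,b_j)+\ep\le\ell(s_j)+(m+1)\delta+\ep
\le u_j+(m+2)\delta+\ep\le u_j+2\ep .
\]
Here we used (\ref{floor}), $\theta\le\delta$, and Lemma 5.1.

Let $R_i$ be $r^2(s_i)$ if $s_i\in\cA$, and zero otherwise. Then $R_i$ increases
to his final payoff. On the event $T\ge i$ we have
$R_i\le\ell(s_i)\le u_i+\delta$. On each event $T=j<i$ the preceding bound
applies. Together they give
\[
\E R_i\le\E\,u_{i\wedge T}+2\ep\le v(s_0)+3\ep .
\]
Letting $i\to\infty$ yields $V^2_{s_0}(\sigma,\tau)\le v(s_0)+3\ep$. By
(\ref{path}) he gains at most $5\ep$. \finis

\section{Long Finite Games}

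The same pair $(\sigma,y_n)$ is a $6\ep$-equilibrium for the average payoff over
the first $L$ stages, for all large $L$. Indeed, by Lemma 2.1 the $L$-stage
payoffs of both players against $y_n$ converge to the undiscounted ones,
uniformly over the strategies of Player One. And since $r^2\ge0$, the $L$-stage
payoff of a deviation of Player Two is at most its undiscounted payoff. Letting
$\ep$ tend to zero and taking a cluster point of the payoffs, we obtain a
uniform equilibrium payoff.

The passage from this class to all finite two-player stochastic games is the
reduction of Vieille (2000a), which we have not reproved.

\section{References}
\begin{description}
\item[Abreu, D., Pearce, D. and Stacchetti, E. (1990).] ``Toward a Theory of
Discounted Repeated Games with Imperfect Monitoring'', {\em Econometrica},
{\bf 58}, pp. 1041--1063.
\item[Flesch, J. and Solan, E. (2022).] ``Equilibrium in Two-Player Stochastic
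Games with Shift-Invariant Payoffs'', arXiv:2203.14492.
\item[Flesch, J., Thuijsman, F. and Vrieze, O.J. (1996).] ``Recursive Repeated
Games with Absorbing States'', {\em Math. Oper. Res.}, {\bf 21},
pp. 1016--1022.
\item[Freidlin, M. and Wentzell, A. (1984).] {\em Random Perturbations of
Dynamical Systems}, Springer.
\item[McKelvey, R. and Palfrey, T. (1995).] ``Quantal Response Equilibria for
Normal Form Games'', {\em Games Econ. Behav.}, {\bf 10}, pp. 6--38.
\item[Mertens, J.F. and Neyman, A. (1981).] ``Stochastic Games'',
{\em Int. J. Game Theory}, {\bf 10}, pp. 53--66.
\item[Myerson, R. (1978).] ``Refinements of the Nash Equilibrium Concept'',
{\em Int. J. Game Theory}, {\bf 7}, pp. 73--80.
\item[Neyman, A. (2026).] ``Lim-Average Equilibrium in Stochastic Games'',
arXiv:2612.15000.
\item[Shapley, L.S. (1953).] ``Stochastic Games'',
{\em Proc. Nat. Acad. Sci. U.S.A.}, {\bf 39}, pp. 1095--1100.
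\item[Simon, R.S. (2011).] ``A Proof of the Vieille Result Using a Kind of
Discount Factor'', arXiv:1110.2454.
\item[Solan, E. (2000).] ``Stochastic Games with Two Non-Absorbing States'',
{\em Israel J. Math.}, {\bf 119}, pp. 29--54.
\item[Vieille, N. (2000a).] ``Two-Player Stochastic Games I: A Reduction'',
{\em Israel J. Math.}, {\bf 119}, pp. 55--91.
\item[Vieille, N. (2000b).] ``Two-Player Stochastic Games II: The Case of
Recursive Games'', {\em Israel J. Math.}, {\bf 119}, pp. 93--126.
\item[Vieille, N. (2000c).] ``Small Perturbations and Stochastic Games'',
{\em Israel J. Math.}, {\bf 119}, pp. 127--142.
\item[Vrieze, O.J. and Thuijsman, F. (1989).] ``On Equilibria in Repeated Games
with Absorbing States'', {\em Int. J. Game Theory}, {\bf 18}, pp. 293--310.
\item[Williams, D. (1991).] {\em Probability with Martingales}, Cambridge
University Press.
\end{description}

\end{document}
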